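\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}

\title{A short proof of sharp inelasticity for slowly varying gKdV solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53; Secondary 35C08, 37K40}
\keywords{gKdV equations, soliton dynamics, slowly varying medium, inelasticity}

\begin{document}

\begin{abstract}
We consider the solution of
$$
u_t+(u_{xx}-\la u+a(\ve x)u^m)_x=0,\qquad m=2,3,4,\quad 0<\la<1,
$$
that is a pure soliton at $t=-\infty$. Here $a$ increases from $1$ to $2$ and $\ve$ is small. Mu\~noz showed that, for $\la$ different from a threshold $\tilde\la$, the soliton is refracted or reflected up to a defect $w^+(t)$ of size $O(\ve^{1/2})$ in $H^1(\R)$. In a later paper he proved that the defect is eventually at least of order $\ve^{1+\delta}$. We give a short proof of this lower bound, in the optimal form
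$$
\liminf_{t\to+\infty}\|w^+(t)\|_{L^2(\R)}\gtrsim \ve^{1/2}.
$$
The argument combines the conservation law for $\int u$ with one weighted mass inequality. It is the same for the three nonlinearities, and for refraction and reflection.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper is concerned with the radiation that a soliton leaves behind when it meets a slow change of medium. The model is the generalized Korteweg--de Vries (gKdV) equation
\begin{equation}\label{eq}
u_t+(u_{xx}-\la u+a(\ve x)u^m)_x=0\quad\hbox{in }\R_t\times\R_x,\qquad m\in\{2,3,4\},
\end{equation}
where $u$ is real, $0<\la<1$ is fixed and $\ve>0$ is small. When $a\equiv1$ it has the solitons $Q_c(x-x_0-(c-\la)t)$, $c>0$, with
$$
Q_c(s):=c^{p}Q(\sqrt c\,s),\qquad
Q(s):=\Big[\frac{m+1}{2\cosh^2(\frac{m-1}{2}s)}\Big]^{p},\qquad p:=\frac1{m-1}.
$$

Formal perturbation theory predicts that a soliton in a slowly varying medium is followed by a long, low shelf; see Karpman--Maslov \cite{KM} and Kaup--Newell \cite{KN}. The shelf compensates for the change in the integral of the soliton, as stressed by Knickerbocker--Newell \cite{KnN}. For slowly varying linear perturbations of KdV and mKdV, rigorous descriptions on long finite time intervals are due to Dejak--Sigal \cite{DS}, Dejak--Jonsson \cite{DJ} and Holmer \cite{H}. For \eqref{eq}, the dynamics on the whole time axis was described by Mu\~noz \cite{Mu1,Mu2}, whose framework we adopt.

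\subsection*{Setting and hypotheses on $a(\cdot)$}
The coefficient $a\in C^3(\R)$ satisfies, for some $K,\ga>0$ and all $r\in\R$,
\begin{equation}\label{ahyp}
\begin{cases}
a'(r)>0,\qquad a(-\infty)=1,\qquad a(+\infty)=2,\\
|a^{(k)}(r)|\le Ke^{-\ga|r|}\quad(k=1,2,3),\qquad |(a^{1/m})'''(r)|\le K(a^{1/m})'(r).
\end{cases}
\end{equation}
Write $a_\ve(x):=a(\ve x)$. The mass $M[u]:=\frac12\int_\R u^2$ varies along the flow, while the energy
$$
E_a[u]:=\frac12\int_\R u_x^2+\frac\la2\int_\R u^2-\frac1{m+1}\int_\R a_\ve u^{m+1}
$$
is conserved. We shall also use
\begin{equation}\label{e}
\la_0:=\frac{5-m}{m+3},\qquad e(c):=c^{2p-1/2}(\la-\la_0c).
\end{equation}
By the Pohozaev identities and scaling, $e(c)M[Q]$ is the energy of $Q_c$ when $a\equiv1$.

\subsection*{Description of the dynamics}
The solution under study is given by the following result.

\begin{thm}[Incoming soliton, \cite{Mu1,Mu2}]\label{T1}
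For all small $\ve>0$, equation \eqref{eq} has a unique solution $u\in C(\R,H^1(\R))$ such that
\begin{equation}\label{in}
\lim_{t\to-\infty}\|u(t)-Q(\cdot-(1-\la)t)\|_{H^1(\R)}=0.
\end{equation}
Its energy is $E_a[u(t)]=e(1)M[Q]$ for every $t$.
\end{thm}

Let $\tilde\la\in(\la_0,1)$ be the root of
$\tilde\la\big(\frac{1-\la_0}{\tilde\la-\la_0}\big)^{1-\la_0}=2^{4/(m+3)}$.
If $\la<\tilde\la$ (\emph{refraction}), set $\kappa:=2^{-p}$. If $\la>\tilde\la$ (\emph{reflection}), set $\kappa:=1$. Let $c_\infty>0$ solve $\kappa^2e(c_\infty)=e(1)$, with $c_\infty>\la$ in the first case and $c_\infty<\la$ in the second.

\begin{thm}[Outgoing soliton, \cite{Mu1,Mu2}]\label{T2}
Let $\la\ne\tilde\la$. For all small $\ve>0$ there are $\tilde T_\ve,c^+>0$ and a $C^1$ function $\rho$ such that the defect
$$
w^+(t):=u(t)-\kappa Q_{c^+}(\cdot-\rho(t))
$$
satisfies, for $t\ge\tilde T_\ve$ and with $K$ independent of $\ve$,
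\begin{equation}\label{out}
\|w^+(t)\|_{H^1(\R)}+|\rho'(t)-c_\infty+\la|+|c^+-c_\infty|\le K\ve^{1/2}.
\end{equation}
\end{thm}

\subsection*{Main result}
The main theorem of Mu\~noz's paper \cite{Mu3} states that
\begin{equation}\label{old}
\liminf_{t\to+\infty}\|w^+(t)\|_{H^1(\R)}\ge\frac1K\,\ve^{1+\delta},
\end{equation}
with $\delta=\frac1{50}$, and it is remarked there that any $\delta>0$ is allowed. We obtain \eqref{old}, for every $\delta>0$, from a stronger estimate.

\begin{thm}[Sharp inelasticity]\label{main}
Let $m\in\{2,3,4\}$, $0<\la<1$, $\la\ne\tilde\la$, and assume \eqref{ahyp}. There are $K,\ve_0>0$ such that, for $0<\ve<\ve_0$,
\begin{equation}\label{new}
D:=\liminf_{t\to+\infty}\|w^+(t)\|_{L^2(\R)}\ge\frac1K\,\ve^{1/2}.
\end{equation}
\end{thm}

\begin{rem}[Optimality]
By \eqref{out} and \eqref{new}, the defect has exactly the order $\ve^{1/2}$ for large times, both in $L^2$ and in $H^1$. This closes the gap between \eqref{out} and \eqref{old}, which was left as an open problem in \cite{Mu3}. For the Schr\"odinger analogue of \eqref{eq}, the sharp order $\ve^2$ was found in \cite{Mu4} by a different method.
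\end{rem}

\begin{rem}[Results taken from the literature]
We use Theorems \ref{T1} and \ref{T2}, which define $u$ and $w^+$, and Proposition \ref{P} below, which is the intermediate step in the proof of Theorem \ref{T2}. All three come from \cite{Mu1,Mu2}. They bound the distance to a soliton from above only, and any positive power of $\ve$ in those bounds would suffice for our proof. No result proved in \cite{Mu3} is used.
\end{rem}

\subsection*{Ideas of the proof}
The proof in \cite{Mu3} follows Martel--Merle \cite{MM2}. It constructs a second solution, pure at $+\infty$, compares it with $u$ through a backward stability theorem, and finds a discrepancy in the higher order corrections to the soliton parameters. This requires virial estimates, and a separate second order analysis when $m=3$.

We work with $u$ alone, at leading order. In a time $O(\ve^{-1})$ the integral of the soliton changes by a fixed amount. On that time scale, the integral of $u$ over a moving window of length $N/\ve$ changes by only $O(1/N)$. The rest of the solution must therefore have an integral of order one over the window. By the Cauchy--Schwarz inequality, its $L^2$ norm is at least of order $\ve^{1/2}$. Finally, a monotonicity formula shows that the $L^2$ norm of $u$ away from the soliton is controlled, at every time, by $D$.

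The ingredients have precedents. The monotonicity method, based on Kato's identity \cite{Ka}, is due to Martel and Merle; see \cite{MM1}. Its adaptation to \eqref{eq} by a slowly varying factor in the weight comes from \cite{Mu1}, and the decay to the right of the soliton also appears in \cite{Mu3}. Following Merle \cite{Me}, the paper \cite{Mu1} combines monotonicity with the conservation of $\int u$ to exclude pure solitons, without a quantitative bound. Holmer and Malik \cite[Section 7]{HM} test balance laws against a wide cut-off, as we do, to get a square-root lower bound for gray Gross--Pitaevskii solitons on bounded intervals of slow time.

Two points allow these ideas to give \eqref{new}. The first is a two-sided localization estimate, linear in $D^2$ and uniform in time, which replaces backward stability. The second is that we compare two times \emph{during} the interaction. Comparing $t=-\infty$ with $t=+\infty$ would not be enough, since for $m=3$ and $\la>\tilde\la$ the incoming and outgoing solitons have the same integral.

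\smallskip

Section \ref{S2} collects the preliminary facts. The localization estimate is proved in Section \ref{S3}, the change in the integral of the soliton in Section \ref{S4}, and Theorem \ref{main} in Section \ref{S5}.

\smallskip

\noindent{\bf Notation.} From now on $m$, $a$ and $\la\ne\tilde\la$ are fixed, and $\ve$ is small. The letter $K$ stands for positive constants depending only on $m,a,\la$, whose value may vary. We write $o(1)$ for a quantity that tends to zero with $\ve$, uniformly in time.

\section{Preliminaries}\label{S2}

\subsection{The soliton at intermediate times}
Given parameters $c(t)>0$ and $\rho(t)\in\R$, put
$$
b(t):=a(\ve\rho(t)),\qquad R(t,x):=b(t)^{-p}\,Q_{c(t)}(x-\rho(t)).
$$
Let $T_\ve:=\ve^{-1-1/100}/(1-\la)$. The next statement is the leading order part of the description of $u$ in \cite[Sections 3--6]{Mu1} and \cite[Sections 3--5]{Mu2}.

\begin{prop}[\cite{Mu1,Mu2}]\label{P}
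The time $\tilde T_\ve$ in Theorem \ref{T2} can be chosen so that the following holds.
\begin{enumerate}
\item For $t\le-T_\ve$, one has $\|u(t)-Q(\cdot-(1-\la)t)\|_{H^1(\R)}\le K\ve^{1/2}$.
\item On $[-T_\ve,\tilde T_\ve]$ there are $C^1$ functions $c,\rho$ such that
\begin{equation}\label{mod}
\frac1K\le c(t)\le K,\qquad \|u(t)-R(t)\|_{H^1(\R)}+|\rho'(t)-c(t)+\la|\le K\ve^{1/2}.
\end{equation}
\item $|\rho(\tilde T_\ve)|\ge T_\ve/K$, and $\rho(\tilde T_\ve)$ has the sign of $c_\infty-\la$.
\end{enumerate}
\end{prop}

It is convenient to have one pair of parameters on the whole line. For $t\le-T_\ve$ take $(c,\rho)=(1,(1-\la)t)$. For $t\ge\tilde T_\ve$ take $c=c^+$ and the function $\rho$ of Theorem \ref{T2}. On these two half-lines $b^{-p}$ equals $1+O(\ve)$ and $\kappa+O(\ve)$ respectively, so \eqref{mod} holds there too. At each junction the two profiles are $O(\ve^{1/2})$-close in $H^1$, hence their parameters differ by $O(\ve^{1/2})$. We remove the jump by an affine correction on a unit subinterval of $[-T_\ve,\tilde T_\ve]$. Thus \emph{$c$ and $\rho$ are continuous and piecewise $C^1$ on $\R$, and \eqref{mod} holds for all times}.

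By \eqref{mod} and the Sobolev embedding, there is $\sigma\in(0,\la)$, independent of $\ve$, such that
\begin{equation}\label{soft}
\|u(t)\|_{H^1(\R)}\le K,\qquad |u(t,x)|\le K\big(e^{-|x-\rho(t)|/K}+\ve^{1/2}\big),\qquad 2\sigma-\la\le\rho'(t)\le K.
\end{equation}

\subsection{Two weighted identities}
Let $h(t,x)$ be smooth and bounded together with its derivatives. Integration by parts gives Kato's identity
\begin{equation}\label{kato}
\frac d{dt}\int_\R hu^2=-3\int_\R h_xu_x^2+\int_\R(h_t-\la h_x+h_{xxx})u^2+\frac2{m+1}\int_\R(ma_\ve h_x-a_\ve'h)u^{m+1}.
\end{equation}
At the $H^1$ level this is justified by mollifying in $x$, because $u_t+u_{xxx}-\la u_x=-(a_\ve u^m)_x$ belongs to $C(\R,L^2(\R))$. If $h$ has compact support in $x$, the weak form of \eqref{eq} reads
\begin{equation}\label{lin}
\frac d{dt}\int_\R hu=\int_\R(h_t-\la h_x+h_{xxx})u+\int_\R h_xa_\ve u^m.
\end{equation}

\section{Localization of the mass}\label{S3}

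We first show that the final defect controls the mass away from the soliton at every time.

\begin{lem}\label{L1}
Let $\beta:=(\sigma/8)^{1/2}$. For all $t_0\in\R$ and $y\ge0$,
\begin{equation}\label{loc}
\int_{|x-\rho(t_0)|>y}u^2(t_0,x)\,dx\le 8D^2+Ke^{-\beta y}.
\end{equation}
\end{lem}

\begin{proof}
We claim that, for any $f\in L^2(\R)$,
\begin{equation}\label{right}
\int_{x>\rho(t_0)+y}u^2(t_0,x)\,dx\le 8\liminf_{t\to-\infty}\|u(t)-f(\cdot-\rho(t))\|_{L^2(\R)}^2+Ke^{-\beta y}.
\end{equation}
The proof will use only the equation, \eqref{soft}, and the bounds $0<a<2$ and $|a'(r)|\le Ke^{-\ga|r|}$. In particular, the sign of $a'$ plays no role.

\smallskip
\noindent{\bf Step 1. The weight.}
The function $\psi(r):=(1+e^{-r})^{-1}$ satisfies
$$
0<\psi\le\min(1,e^r),\qquad \tfrac14e^{-|r|}\le\psi'\le\psi,\qquad |\psi''|\le\psi',\qquad|\psi'''|\le\psi'.
$$
Let $X(t):=\rho(t_0)+y+(\sigma-\la)(t-t_0)$. By the lower bound on $\rho'$ in \eqref{soft},
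\begin{equation}\label{gap}
X(t)-\rho(t)\ge y+\sigma(t_0-t)\qquad\hbox{for }t\le t_0.
\end{equation}
Define
$$
h:=G\Phi,\qquad G(x):=1+\psi(\ga\ve x),\qquad\Phi(t,x):=\psi\big(\beta(x-X(t))\big).
$$
If $\ga\ve\le\beta$, each factor $F\in\{G,\Phi\}$ obeys $0<F_x\le\beta F$, $|F_{xx}|\le\beta F_x$ and $|F_{xxx}|\le\beta^2F_x$. The Leibniz rule then gives
$$
0<h_x\le2\beta h,\qquad |h_{xxx}|\le4\beta^2h_x=\frac\sigma2h_x.
$$
Moreover, since $\sigma<\la$ and $|a_\ve'|\le KG_x$,
$$
h_t-\la h_x=-\sigma G\Phi_x-\la G_x\Phi\le-\sigma h_x,\qquad |a_\ve'|\,h\le Kh_x.
$$

\smallskip
\noindent{\bf Step 2. Almost monotonicity.}
Let $I(t):=\int_\R hu^2$. From \eqref{kato} and Step 1,
$$
I'(t)\le\int_\R\Big(K|u|^{m-1}-\frac\sigma2\Big)h_xu^2.
$$
By \eqref{soft} there is $B$, independent of $\ve$, such that the integrand is nonpositive for $|x-\rho(t)|\ge B$. For $|x-\rho(t)|\le B$ we use $|u|\le K$ and $h_x\le4\beta e^{\beta(x-X(t))}$. With \eqref{gap}, this gives $I'(t)\le Ke^{-\beta y-\beta\sigma(t_0-t)}$ for $t\le t_0$. Integrating, and using $h\le2$,
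$$
I(t_0)\le I(t)+Ke^{-\beta y}\le4\|u(t)-f(\cdot-\rho(t))\|_{L^2(\R)}^2+2\int_\R h(t,\rho(t)+s)f^2(s)\,ds+Ke^{-\beta y}.
$$
As $t\to-\infty$, the last integral tends to zero by \eqref{gap} and dominated convergence. Since $h(t_0,x)\ge\frac12$ for $x>\rho(t_0)+y$, we obtain \eqref{right}.

\smallskip
\noindent{\bf Step 3. Conclusion.}
Take $f=Q$ in \eqref{right}. The lower limit vanishes by \eqref{in}, so the mass in $\{x>\rho(t_0)+y\}$ is at most $Ke^{-\beta y}$.

Next, $u(-t,-x)$ solves \eqref{eq} with $a(-\,\cdot)$ in place of $a$, and it satisfies \eqref{soft} with center $-\rho(-t)$. Hence \eqref{right} applies to it, at time $-t_0$. With the even function $f=\kappa Q_{c^+}$, the lower limit equals $D^2$. So the mass of $u(t_0)$ in $\{x<\rho(t_0)-y\}$ is at most $8D^2+Ke^{-\beta y}$. Adding the two bounds proves \eqref{loc}.
\end{proof}

\section{The integral of the soliton}\label{S4}

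We now check that conservation of energy forces a change in
$$
\ell(t):=\int_\R R(t,x)\,dx=b(t)^{-p}c(t)^{p-1/2}\int_\R Q.
$$

\begin{lem}\label{L2}
There is $k>0$, independent of $\ve$, and there are times $t_1<t_2$ such that
$$
t_2-t_1\le\frac K\ve,\qquad|\ell(t_2)-\ell(t_1)|\ge k.
$$
\end{lem}

\begin{proof}
Since $|a_\ve(x)-b(t)|\le K\ve|x-\rho(t)|$, we have $E_a[R]=b^{-2p}e(c)M[Q]+O(\ve)$. Theorem \ref{T1} and \eqref{mod} therefore give
\begin{equation}\label{en}
e(c(t))=b(t)^{2p}e(1)+o(1).
\end{equation}
By \eqref{e}, $e'(c)=(2p-\frac12)c^{2p-3/2}(\la-c)$. Thus $e$ decreases strictly to $-\infty$ on $[\la,\infty)$, and $e(1)<e(\la)$. Fix $b_*\in(1,2)$ so close to $1$ that $s^{2p}e(1)<e(\la)$ for all $s\in[1,b_*]$. For such $s$, define $\Gamma(s)>\la$ and $\Lambda(s)$ by
$$
e(\Gamma(s))=s^{2p}e(1),\qquad\Lambda(s):=s^{-p}\Gamma(s)^{p-1/2}.
$$
These functions are continuous and independent of $\ve$, and $\Gamma(1)=\Lambda(1)=1$. The equation for $\Gamma$ can be written as
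$$
\Lambda^2\,\sqrt\Gamma\,(\la-\la_0\Gamma)=\la-\la_0.
$$
If $\Lambda$ were identically $1$, then $\sqrt\Gamma$ would take its values among the roots of a cubic polynomial. By continuity we would have $\Gamma\equiv1$, and hence $\Lambda(s)=s^{-p}$, a contradiction. So we may fix $1<b_1<b_2<b_*$ with $\Lambda(b_1)\ne\Lambda(b_2)$.

We follow the soliton from $t=-\infty$, where $b\to1$ and $c=1>\la$, for as long as $b(t)<b_*$. During this time \eqref{en} prevents $c(t)$ from taking the value $\la$. Hence $c(t)>\la$, and \eqref{en} and \eqref{mod} yield
$$
c(t)=\Gamma(b(t))+o(1),\qquad\rho'(t)\ge\min_{[1,b_*]}\Gamma-\la-o(1)\ge\frac1K.
$$
Consequently $b(t)=a(\ve\rho(t))$ increases through the values $b_1$ and $b_2$, at times $t_1<t_2$ with
$$
t_2-t_1\le K\big(\rho(t_2)-\rho(t_1)\big)=\frac K\ve\big(a^{-1}(b_2)-a^{-1}(b_1)\big),
$$
where $a^{-1}$ is the inverse function of $a$. Finally, $\ell(t_j)=\Lambda(b_j)\int_\R Q+o(1)$ for $j=1,2$, and the lemma follows.
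\end{proof}

\section{Proof of Theorem \ref{main}}\label{S5}

Let $t_1,t_2$ and $k$ be given by Lemma \ref{L2}. Let $N\ge1$ be a large number, to be fixed independently of $\ve$, and set $L:=N/\ve$. The constants $K$ below do not depend on $N$, and $o(1)$ refers to $\ve\to0$ with $N$ fixed. Choose $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$, and define
$$
\zeta(t,x):=\chi\Big(\frac{x-\rho(t_1)+\la(t-t_1)}L\Big),\qquad J(t):=\int_\R\zeta(t,x)u(t,x)\,dx.
$$

\smallskip
\noindent{\bf Step 1. $J$ is almost constant.}
Since $\zeta_t=\la\zeta_x$, identity \eqref{lin} and the $H^1$ bound in \eqref{soft} give
$$
|J'(t)|\le\|\zeta_{xxx}\|_{L^2(\R)}\|u\|_{L^2(\R)}+2\|\zeta_x\|_{L^\infty(\R)}\int_\R|u|^m\le\frac KL.
$$
As $t_2-t_1\le K/\ve$, it follows that
\begin{equation}\label{J1}
|J(t_2)-J(t_1)|\le\frac KN.
\end{equation}

\smallskip
\noindent{\bf Step 2. $J$ is close to $\ell$.}
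Let $t\in\{t_1,t_2\}$ and $y:=|\log\ve|^2$. By \eqref{soft},
$$
|\rho(t)-\rho(t_1)+\la(t-t_1)|\le \frac K\ve\le\frac L2
$$
if $N$ is large enough. For small $\ve$ we then have $\zeta(t,\cdot)=1$ on $\Omega:=[\rho(t)-y,\rho(t)+y]$. Using the Cauchy--Schwarz inequality, \eqref{mod} and Lemma \ref{L1}, we get
\begin{align}
|J(t)-\ell(t)|&\le\int_\Omega|u-R|+\int_{\R\setminus\Omega}R+\int_{\R\setminus\Omega}\zeta|u|\nonumber\\
&\le Ky^{1/2}\ve^{1/2}+Ke^{-y/K}+2L^{1/2}\big(8D^2+Ke^{-\beta y}\big)^{1/2}\nonumber\\
&\le KL^{1/2}D+o(1).\label{J2}
\end{align}

\smallskip
\noindent{\bf Step 3. Conclusion.}
Lemma \ref{L2}, \eqref{J1} and \eqref{J2} imply
$$
k\le|\ell(t_2)-\ell(t_1)|\le\frac KN+KN^{1/2}\ve^{-1/2}D+o(1).
$$
Fix $N$ so large that Step 2 applies and $K/N\le k/4$. Then take $\ve_0$ so small that the last term is at most $k/4$. We obtain
$$
D\ge\frac{k}{2KN^{1/2}}\,\ve^{1/2},
$$
which is \eqref{new}. \qed

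\begin{thebibliography}{99}

\bibitem{DJ} S. I. Dejak and B. L. G. Jonsson, \emph{Long-time dynamics of variable coefficient modified Korteweg--de Vries solitary waves}, J. Math. Phys. \textbf{47} (2006), 072703.

\bibitem{DS} S. I. Dejak and I. M. Sigal, \emph{Long-time dynamics of KdV solitary waves over a variable bottom}, Comm. Pure Appl. Math. \textbf{59} (2006), 869--905.

\bibitem{H} J. Holmer, \emph{Dynamics of KdV solitons in the presence of a slowly varying potential}, Int. Math. Res. Not. (2011), no. 23, 5367--5397.

\bibitem{HM} J. Holmer and N. Malik, \emph{Effective dynamics of gray solitons in a slowly varying momentum field}, preprint arXiv:2611.40193 (2026).

\bibitem{KM} V. I. Karpman and E. M. Maslov, \emph{Perturbation theory for solitons}, Soviet Phys. JETP \textbf{46} (1977), 281--291.

\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

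\bibitem{KN} D. J. Kaup and A. C. Newell, \emph{Solitons as particles, oscillators, and in slowly changing media: a singular perturbation theory}, Proc. Roy. Soc. London Ser. A \textbf{361} (1978), 413--446.

\bibitem{KnN} C. J. Knickerbocker and A. C. Newell, \emph{Shelves and the Korteweg--de Vries equation}, J. Fluid Mech. \textbf{98} (1980), 803--818.

\bibitem{MM1} Y. Martel and F. Merle, \emph{Asymptotic stability of solitons of the subcritical gKdV equations revisited}, Nonlinearity \textbf{18} (2005), 55--80.

\bibitem{MM2} Y. Martel and F. Merle, \emph{Inelastic interaction of nearly equal solitons for the quartic gKdV equation}, Invent. Math. \textbf{183} (2011), 563--648.

\bibitem{Me} F. Merle, \emph{Existence of blow-up solutions in the energy space for the critical generalized KdV equation}, J. Amer. Math. Soc. \textbf{14} (2001), 555--578.

\bibitem{Mu1} C. Mu\~noz, \emph{Soliton dynamics for generalized KdV equations in a slowly varying medium}, Anal. PDE \textbf{4} (2011), 573--638; arXiv:0912.4725.

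\bibitem{Mu2} C. Mu\~noz, \emph{Dynamics of soliton-like solutions for slowly varying, generalized KdV equations: refraction versus reflection}, SIAM J. Math. Anal. \textbf{44} (2012), 1--60; arXiv:1009.4905.

\bibitem{Mu3} C. Mu\~noz, \emph{Inelastic character of solitons of slowly varying gKdV equations}, Comm. Math. Phys. \textbf{314} (2012), 817--852; arXiv:1107.5328.

\bibitem{Mu4} C. Mu\~noz, \emph{Sharp inelastic character of slowly varying NLS solitons}, preprint arXiv:1202.5807 (2012).

\end{thebibliography}

\end{document}
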